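\documentclass{amsart}
\usepackage{amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\trip}{\mathsf{trip}}
\newcommand{\prom}{\mathsf{prom}}
\newcommand{\SYT}{\mathsf{SYT}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\size}{size}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\title{Trip equals prom in rank five, and no further}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz, Pechenik, Pfannerer, Striker, and Swanson showed that the promotion permutations of an $r\times c$ standard Young tableau are the trip permutations of an hourglass plabic graph whenever $r\le4$ or $c\le2$. This ``trip$=$prom'' phenomenon underlies their web basis for $\SL_4$ and their program for higher rank.

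We determine its exact range. Every $r\times c$ tableau has such a graph, with reduced underlying plabic graph, if and only if $r\le5$ or $c\le2$. For $r=5$, the graphs give a web basis for $\SL_5$ that is triangular from every base point of the disk. Our main tool is a metric condition on hourglass plabic graphs, which we call \emph{tautness} and which implies trip$=$prom in every rank.
\end{abstract}

\maketitle

\section{Introduction}

Promotion of rectangular standard Young tableaux is easiest to understand when it can be seen as rotation of a planar diagram. For two rows the diagrams are noncrossing matchings. For three rows they are G.~Kuperberg's non-elliptic webs \cite{Kuperberg,KK,PPR}, which also give a basis of $\SL_3$-invariants. S.~Hopkins and M.~Rubey \cite{HR} connected the promotion orbit to the \emph{trip permutation} of the web, viewed as a plabic graph in the sense of A.~Postnikov \cite{Postnikov}.

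Gaetz, Pechenik, Pfannerer, Striker, and Swanson turned this connection into a method. They attached \emph{promotion permutations} $\prom_1(T),\dots,\prom_{r-1}(T)$ to each $T\in\SYT(r\times c)$ \cite{GPPSS:prom}, and trip permutations $\trip_1(G),\dots,\trip_{r-1}(G)$ to each \emph{hourglass plabic graph} $G$. By matching the two, they found a rotation-invariant web basis for $\SL_4$ \cite{GPPSS:SL4} and recovered C.~Fraser's basis \cite{Fraser} for two-column shapes \cite{GPPSS:2col}. The latter work is presented as a step towards general $r$. Patrias, Pechenik, and Striker \cite{PPS} take the same principle as their guide in studying the promotion digraphs of increasing tableaux. To our knowledge, it has remained open whether the principle holds for all rectangular standard tableaux with $r$ rows, for any $r\ge5$. We settle this for every rectangle.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $c\ge1$. The following are equivalent.
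\begin{enumerate}
\item For every $T\in\SYT(r\times c)$, there is an hourglass plabic graph $G$, with reduced underlying plabic graph, such that $\trip_\theta(G)=\prom_\theta(T)$ for all $1\le\theta<r$.
\item $r\le5$ or $c\le2$.
\end{enumerate}
\end{theorem}

The \emph{fully reduced} graphs of \cite{GPPSS:SL4,GPPSS:2col} have reduced underlying graphs, so they cannot realize all tableaux once $r\ge6$. For $r=5$ we prove more than (1). We introduce \emph{taut} graphs, in which the paths alongside each trip are shortest paths. In every rank, the trip permutations of a taut graph are the promotion permutations of a tableau (Theorem~\ref{thm:taut}), and the leading term of its invariant is the lattice word of that tableau (Theorem~\ref{thm:leading}).

\begin{theorem}\label{thm:basis}
Every $T\in\SYT(5\times c)$ is the tableau of a taut hourglass plabic graph $G_T$. For any choice of these graphs, the web invariants $[G_T]$ form a basis of $\operatorname{Hom}_{\SL_5}((\mathbb C^5)^{\otimes5c},\mathbb C)$. This basis is triangular with respect to lattice words from each of the $5c$ base points simultaneously.
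\end{theorem}

The set of taut graphs is closed under rotation, which acts on their tableaux by promotion. We do not describe moves connecting the taut graphs of one tableau, nor do we select rotation-invariant representatives.

The proof for $r=5$ uses one operation in place of a table of growth rules, namely the exchange of two adjacent letters of opposite sign. We show that its effect on a graph can be confined to a triangle bounded by two trips, and that for $r=5$ such a triangle can always be simplified. The operation is a toggle in the sense of \cite{GPPSS:prom}, and for $r=3$ it is the \textsf H-move of \cite{Kuperberg,KK}. The use of distances in the dual graph goes back to Kuperberg's cut paths and to the coherent webs of \cite{FKK}. The final induction, which shortens an arc by conjugation, is modeled on the recursion for positroids in \cite{MS}.

\medskip\noindent
{\bf This paper is organized as follows.} Section~\ref{sec:tab} studies promotion permutations of oscillating tableaux through balance points. Section~\ref{sec:taut} develops taut graphs in arbitrary rank. Section~\ref{sec:five} constructs them for five rows. Section~\ref{sec:six} gives counterexamples for six or more rows and assembles the main theorems.

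\section{Oscillating tableaux}\label{sec:tab}

\subsection{Promotion and balance points}
Fix $r\ge2$. Let $\eps_1,\dots,\eps_r$ be the standard basis of $\mathbb Z^r$, with sum $\one$. Unless stated otherwise, $\theta$ ranges over $1,\dots,r-1$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. We recall some material from \cite{GPPSS:prom}.

A (rectangular oscillating) \newword{tableau} $T$ of length $n$ is a sequence $0=\lambda^0,\dots,\lambda^n=c\one$ of weakly decreasing vectors with steps $\lambda^j-\lambda^{j-1}=s_j\eps_{w_j}$, where $s_j=\pm1$. When all signs are positive, this is a standard tableau with lattice word $w_1\dots w_n$. We call the indices $j$, taken modulo $n$, the \newword{legs} of $T$. \newword{Gap} $j$ lies between legs $j$ and $j+1$.

The \newword{growth diagram} of $T$ is the array $\lambda(a,b)$, for $a\le b\le a+n$, determined by $\lambda(0,b)=\lambda^b$, $\lambda(a,a)=0$, $\lambda(a,a+n)=c\one$, and the local rule
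\[
\lambda(a,b)=\operatorname{sort}\bigl(\lambda(a,b-1)+\lambda(a-1,b)-\lambda(a-1,b-1)\bigr).
\]
Its \newword{row} $a$ is the $a$th promotion of $T$. The vector $\lambda(b,a+n)$ is the reversal of $c\one-\lambda(a,b)$, so the diagram is periodic. Write $d_\theta(a,b)$ for the sum of the first $\theta$ coordinates of $\lambda(a,b)$. We call $b$ a \newword{$\theta$-balance point} of row $a$ if coordinates $\theta$ and $\theta+1$ of $\lambda(a,b)$ agree.

The local rule is equivalent to the following \newword{balance rule} (cf.\ \cite[\S2.1]{PPS}). For each leg $\alpha$ there are integers $\alpha<\pi_\theta(\alpha)<\alpha+n$ with
\begin{equation}\label{eq:jump}
d_\theta(\alpha-1,b)-d_\theta(\alpha,b)=[b<\pi_\theta(\alpha)]-[s_\alpha<0]\qquad(\alpha\le b<\alpha+n).
\end{equation}
If $\alpha$ is positive, set $\pi_0(\alpha)=\alpha$ and $\pi_r(\alpha)=\alpha+n$. Then
\begin{itemize}
\item $\pi_\theta(\alpha)$ is the first $\theta$-balance point of row $\alpha-1$ that is at least $\pi_{\theta-1}(\alpha)$, and
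\item $\pi_\theta(\alpha)-1$ is the last $\theta$-balance point of row $\alpha$ that is less than $\pi_{\theta+1}(\alpha)$.
\end{itemize}
If $\alpha$ is negative, exchange $\theta-1$ with $\theta+1$, and $\pi_0$ with $\pi_r$.

We call $\alpha\to\pi_\theta(\alpha)$ a \newword{$\theta$-arc}. Modulo $n$, the map $\pi_\theta$ is the promotion permutation $\prom_\theta(T)$, and the reverse of a $\theta$-arc is an $(r-\theta)$-arc. An arc lies \newword{inside} $[a+1,b]$ if $a<\alpha<\pi_\theta(\alpha)\le b$. Summing \eqref{eq:jump} gives
\begin{equation}\label{eq:count}
d_\theta(a,b)=\#\{\text{positive legs in }[a+1,b]\}-\#\{\theta\text{-arcs inside }[a+1,b]\}.
\end{equation}
We use two symmetries. \newword{Duality} changes all signs and exchanges $\theta$ with $r-\theta$. \newword{Mirroring} changes all signs, reverses the order of the legs, and preserves $\theta$.

\begin{lemma}\label{lem:ends}
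If $\beta=\pi_\theta(\alpha)$, then $\lambda(\alpha-1,\beta)-\lambda(\alpha,\beta-1)=\frac12(s_\alpha+s_\beta)(\eps_\theta+\eps_{\theta+1})$.
\end{lemma}
\begin{proof}
By duality, assume $\alpha$ is positive. Then $\lambda(\alpha-1,\beta-1)=\lambda(\alpha,\beta-1)+\eps_\rho$ for some $\rho\le\theta$ with $\pi_\rho(\alpha)=\beta$. Coordinates $\rho$ and $\rho+1$ of row $\alpha-1$ become equal at $\beta$, so the step there is $-\eps_\rho$ or $\eps_{\rho+1}$. In the second case $\beta$ is not a $(\rho+1)$-balance point, so $\rho=\theta$.
\end{proof}

\subsection{Bends and claws}

\begin{definition}
Gap $i$ is a \newword{$\theta$-ascent} if $\pi_\theta(i)<\pi_\theta(i+1)$. Its \newword{bend} is the number of such $\theta$.
\end{definition}

Suppose legs $0$ and $1$ are positive. If $\pi_1(0)>1$, then the balance points $\pi_\theta(0)-1$ of row $0$ are available to leg $1$, so $\pi_\theta(1)<\pi_\theta(0)$ for all $\theta$. Conversely, if $\pi_\theta(1)<\pi_\theta(0)$ for one $\theta$, the balance rule gives $\pi_1(0)>\pi_1(1)$. Hence the bend is $r-1$ if $\pi_1(0)=1$, and $0$ otherwise. A gap of bend $r-1$ between legs of equal sign is a \newword{fork}.

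A \newword{claw} is a run of legs of equal sign with forks between them. For $p$ positive legs following gap $a$, this says that $\lambda(a,a+p)=\eps_1+\dots+\eps_p$. To \newword{convert} a claw is to replace its $p$ letters by the $r-p$ complementary letters, as a claw of the opposite sign. Erasing the gaps within a claw gives the growth diagram of a fluctuating tableau \cite{GPPSS:prom}, and the local rule commutes with adding $\one$. So conversion preserves $\lambda(a,b)$ modulo $\one$ for all remaining gaps. Converting a claw with $r$ legs deletes it.

For an affine permutation $\pi$ of period $n$ and average displacement $h$, put $\dim\pi=h(n-h)-\operatorname{inv}(\pi)$. A plabic graph with trip permutation $\pi$ has at least $\dim\pi+1$ faces, with equality exactly when it is reduced \cite{Postnikov,FWZ}.

\begin{definition}
Let $\cC$ be a partition of the legs of $T$ into claws, each with fewer than $r$ legs. The \newword{size} of $(T,\cC)$ is $2(\dim\pi_1-n)+|\cC|$.
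\end{definition}

Each claw of $\cC$ sends exactly one $1$-arc to another claw. This arc starts at the last leg of a positive claw and at the first leg of a negative claw. We obtain a permutation of $\cC$ without fixed points, which conversion does not change. Take a reduced plabic graph for this permutation. Attaching a vertex that carries the legs of each claw gives a reduced graph for $\pi_1$. By Euler's formula,
\begin{equation}\label{eq:size}
\size(T,\cC)=\sum_z(\deg z-2),
\end{equation}
summed over the internal vertices of the first graph. So the size is nonnegative and is preserved by conversion.

Two adjacent claws \newword{merge} if their union is a claw, after converting one of them if necessary. Merging lowers the size by $1$, unless the union has $r$ legs. In that case, deleting the union preserves the size and lowers $|\cC|$.

\subsection{Toggles}
Let leg $0$ be positive and leg $1$ negative, and put $t_\theta=\pi_\theta(0)$ and $u_\theta=\pi_\theta(1)$. The $t_\theta$ weakly increase and the $u_\theta$ weakly decrease. So if the bend is $k$, the ascents are $\theta=1,\dots,k$. The bend is $r-1$ exactly when $\lambda(-1,1)=0$. Otherwise $\lambda(-1,1)=\eps_1-\eps_r$, and no arc joins the two legs. In this case, the \newword{toggle} $\widetilde T$ at gap $0$ is the tableau whose row $-1$ is that of $T$ with its first two steps exchanged. Toggles for the opposite signs are defined by duality.

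\begin{lemma}\label{lem:toggle}
With this notation, suppose $k\le r-2$.
\begin{enumerate}
\item If $k\ge1$, then $t_k\le u_{k+1}<t_{k+1}\le u_k$.
\item Toggling preserves $\lambda(a,b)$ whenever $a,b\not\equiv0$. The two legs exchange places and carry their arcs with them, except that the two $(k+1)$-arcs stay in place. The new bend is $r-2-k$, and toggling again recovers $T$.
\item For $1\le b<n$, we have
\[
\widetilde d_\theta(0,b)=\begin{cases}
\max\bigl(d_\theta(-1,b),d_\theta(1,b)\bigr)&\text{if }\theta\le k,\\
d_\theta(0,b)+1&\text{if }\theta=k+1,\\
\min\bigl(d_\theta(-1,b),d_\theta(1,b)\bigr)+1&\text{if }\theta\ge k+2.
\end{cases}
\]
\item Toggling changes $\dim\pi_1$ by $[k\le r-3]-[k\ge1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Row $0$ has $k$-balance points at $t_k-1<u_k$, and none in $[u_{k+1},u_k)$ or $[t_k,t_{k+1})$. This gives (1).

Write $\lambda(-1,b)=\lambda(0,b)+\eps_\rho$ and $\lambda(1,b)=\lambda(0,b)+\eps_\sigma$. Here $\rho\le\theta$ exactly when $b<t_\theta$, and $\sigma\le\theta$ exactly when $b\ge u_\theta$. We apply the balance rule in row $-1$ to the negative leg $0$ of $\widetilde T$. Before $t_{k+1}$ we have $\rho\le k+1$, so its $\theta$-arc ends at $u_\theta$ for $\theta\ge k+2$. From there, the next $(k+1)$-balance point is $t_{k+1}$, because row $0$ has none before $u_{k+1}$ and $\rho=k+1$ on $[u_{k+1},t_{k+1})$. Afterwards $\rho\ge k+2$, so by (1) its $\theta$-arc ends at $u_\theta$ for $\theta\le k$. Therefore
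\[
\widetilde\lambda(0,b)=\lambda(0,b)+\begin{cases}\eps_{k+1}+\eps_{k+2}&\text{if }u_{k+1}\le b<t_{k+1},\\ \eps_\rho+\eps_\sigma&\text{otherwise.}\end{cases}
\]
This formula is invariant under mirroring. So exchanging the last two steps of row $1$ produces the same row $0$, and hence the same tableau. Thus row $1$ changes only at gap $n$, and (2) follows from the local rule.

Statement (3) restates the displayed formula. For (4), the outgoing $1$-arcs are exchanged exactly when $k\ge1$, which adds an inversion. The incoming $1$-arcs are exchanged exactly when $k\le r-3$, which removes one.
\end{proof}

\begin{example}\label{ex:square}
Let $r=5$ and let $T$ have steps $\bar5\,\bar4\,1\,4\,\bar4\,\bar1\,4\,5$, where bars denote negative signs. At gap $0$ we find $t=(3,5,5,7)$ and $u=(6,4,4,2)$, so the bend is $1$. After toggling, the arcs of the negative leg end at $(6,5,4,2)$ and those of the positive leg end at $(3,4,5,7)$.
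\end{example}

\begin{lemma}\label{lem:pass}
Let leg $0$ be positive, let legs $1,\dots,q$ form a negative claw with $q<r$, and let gap $0$ have bend $k\ge1$.
\begin{enumerate}
\item If an arc joins leg $0$ to the claw, then converting the claw creates a fork at gap $0$.
\item Otherwise, the positive leg can be moved past the claw by $q$ toggles. Their bends increase strictly, so $k\le r-1-q$. The positive leg keeps its $1$-arc, and the negative legs again form a claw. If gap $-1$ was a fork, then its bend afterwards is at least $k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), we have $\lambda(-1,q)=(0^{r-q+1},(-1)^{q-1})$, which is a single column after conversion.

In case (2), we have $\lambda(-1,q)=(1,0^{r-q-1},(-1)^q)$. Toggles among these legs preserve this vector, so no two of the legs can cancel, and bend $r-1$ never occurs. After the first toggle, the $\theta$-arc of the positive leg ends at $\min(t_\theta,u_\theta)<\pi_\theta(2)$ for $\theta\le k+1$. So the next bend exceeds $k$, and we repeat.

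Consecutive legs of the claw are joined by an $(r-1)$-arc. By Lemma~\ref{lem:toggle}(2), a negative leg keeps its outgoing $1$-arc in each of these toggles, and it keeps its outgoing $(r-1)$-arc unless the bend is $r-2$. Only the last toggle can have that bend, so the claw survives.

Finally, suppose gap $-1$ was a fork and $\theta\le k+1$. After the first toggle, the $\theta$-arc of the first negative leg ends at $\max(t_\theta,u_\theta)$. This exceeds both $\pi_\theta(-1)$ and $q$. So gap $-1$ is a $\theta$-ascent, and remains one during the later toggles.
\end{proof}

\section{Taut hourglass plabic graphs}\label{sec:taut}

\subsection{Trips and distances}
An \newword{hourglass plabic graph} \cite{GPPSS:SL4} is a properly bicolored plabic graph with positive edge multiplicities that sum to $r$ at each internal vertex. We assume that every component meets the boundary. The boundary edges, or legs, have multiplicity $1$ and are numbered clockwise. A leg is positive if its boundary vertex is black. We identify each gap with the face adjacent to it. An internal vertex with just two edges is \newword{bivalent}. To \newword{contract} it is to delete it and identify its two neighbors, when both are internal.

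An edge of multiplicity $m$ is drawn as $m$ \newword{strands} with a half twist, so that they have the same clockwise order at both ends. A \newword{$\theta$-trip} follows strands, taking the $\theta$th left at white vertices and the $\theta$th right at black vertices. The trips that start at legs define the permutation $\trip_\theta(G)$. We disregard the closed trips of length two that stay within one edge.

Consider a path in the dual graph. Suppose it crosses $W$ strands with their white end on its right and $B$ strands in the other direction. Its \newword{$i$-length} is $(r-i)W+iB$. For $0<i<r$, let $\delta_i(x,y)$ be the least $i$-length of a path from face $x$ to face $y$, and put $\delta_0=\delta_r=0$. Then $\delta_i(x,y)=\delta_{r-i}(y,x)$, and this number is concave in $i$.

Fix a $\theta$-trip from leg $\alpha$ to leg $\beta$. Its \newword{left bank} is the dual path that runs just to the left of its edges, from gap $\alpha$ to gap $\beta-1$. Its \newword{right bank} runs from gap $\alpha-1$ to gap $\beta$. At each visit to a vertex, color the strands clockwise by $\mathbb Z/r$, so that the trip enters white vertices by color $0$ and black vertices by color $\theta$. These colorings agree along the edges of the trip.

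Call a set $S$ of colors \newword{admissible} if $\{1,\dots,\theta-1\}\subseteq S\subseteq\{0,\dots,\theta\}$. Define a height $h_S$ on the two banks by requiring that it increase by
\[
r\,[\text{the color lies in }S]-|S|
\]
on crossing a strand with its white end on the right. These increments sum to zero around each vertex. Along either bank, the increase of $h_S$ equals the $|S|$-length.

\begin{definition}
A trip is \newword{straight} if
\begin{equation}\label{eq:straight}
h_S(y)-h_S(x)\le\delta_{|S|}(x,y)
\end{equation}
for all admissible $S$ and all positions $x,y$ on its banks. An hourglass plabic graph is \newword{taut} if its underlying plabic graph is reduced, it has no closed trips, and all its trips are straight.
\end{definition}

The banks of a straight $\theta$-trip are shortest paths for $\delta_{\theta-1}$, $\delta_\theta$, and $\delta_{\theta+1}$. By extending a path along the banks, we see that it suffices to check \eqref{eq:straight} when $x$ is one of the two initial gaps and $y$ is one of the two final gaps. Reversing a trip preserves straightness.

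\subsection{Trip permutations of taut graphs}
For a tableau $T$, put $\delta^T_i(a,b)=r\,d_i(a,b)-i(s_{a+1}+\dots+s_b)$.

\begin{theorem}\label{thm:taut}
For every taut graph $G$, there is a unique tableau $T$ with the same signs such that $\delta_i=\delta_i^T$ on pairs of gaps. It satisfies $\trip_\theta(G)=\prom_\theta(T)$ for all $\theta$.
\end{theorem}
\begin{proof}
Use the formula for $\delta_i^T$ to define $d_i(a,b)$, and hence $\lambda(a,b)$, from $\delta_i$. The vector $\lambda(a,b)$ is integral, because every path from gap $a$ to gap $b$ has $W-B\equiv s_{a+1}+\dots+s_b\pmod r$. It is weakly decreasing by concavity.

Let $\alpha$ be a positive leg; the negative case is dual. Put $e_i(b)=d_i(\alpha-1,b)-d_i(\alpha,b)$. The triangle inequality gives $e_i(b)\in\{0,1\}$. A path from gap $\alpha-1$ to gap $b$ meets every path from gap $\alpha$ to gap $b+1$, and exchanging their tails shows that $e_i(b)\ge e_i(b+1)$.

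Let the $\theta$-trip from $\alpha$ end at $\beta_\theta$. Apply \eqref{eq:straight} to the gaps $(\alpha-1,\beta_\theta-1)$, with the two admissible sets containing $0$. Since the left bank is shortest, we get $e_\theta(\beta_\theta-1)=e_{\theta+1}(\beta_\theta-1)=1$. In the same way, the gaps $(\alpha,\beta_\theta)$ and the set $\{1,\dots,\theta\}$ give $e_\theta(\beta_\theta)=0$. Hence $e_\theta(b)=[b<\beta_\theta]$ and $\beta_1\le\dots\le\beta_{r-1}$.

It follows that $\lambda(\alpha-1,b)=\lambda(\alpha,b)+\eps_\theta$ for $\beta_{\theta-1}\le b<\beta_\theta$, so no such $b$ is a $\theta$-balance point of row $\alpha-1$. On the other hand, $\beta_\theta$ is one, because the right bank is shortest for $i=\theta-1,\theta,\theta+1$ and its $i$-length is affine in $i$. This is the balance rule with $\pi_\theta(\alpha)=\beta_\theta$. The symmetry $\delta_i(x,y)=\delta_{r-i}(y,x)$ shows that the rows also have unit steps of the correct signs.
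\end{proof}

We say that $G$ \newword{realizes} $T$, and that $T$ is \newword{realizable}. We also need a converse.

\begin{lemma}\label{lem:criterion}
Let $G$ have the signs of $T$, with $\trip_\theta(G)=\prom_\theta(T)$ and $\delta_\theta\ge\delta^T_\theta$ on pairs of gaps, for all $\theta$. Suppose one bank of a $\theta$-trip has the $i$-length given by $\delta_i^T$ for $|i-\theta|\le1$. Then that trip is straight.
\end{lemma}
\begin{proof}
Let the trip run from $\alpha$ to $\beta$, with $\alpha$ positive by duality. Leg $\alpha$ has color $0$. Leg $\beta$ has color $\theta$ if it is positive and color $0$ otherwise. So Lemma~\ref{lem:ends} shows that both banks have the lengths given by $\delta^T$. Inequality \eqref{eq:straight} for the other two pairs of gaps then follows from
\[
d_i(\alpha-1,\beta)-d_i(\alpha,\beta)\ \le\ [0\in S]\ \le\ d_i(\alpha-1,\beta-1)-d_i(\alpha,\beta-1),
\]
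where $i=|S|$. This holds by \eqref{eq:jump}, since $i\ge\theta$ if $0\in S$ and $i\le\theta$ otherwise.
\end{proof}

\subsection{Operations on taut graphs}
A \newword{piece} of $G$ is the part inside a subdisk whose boundary is transverse to the edges, where each component of that part contains a vertex. A cut edge of multiplicity $m$ becomes $m$ legs.

\begin{lemma}\label{lem:operations}
\leavevmode
\begin{enumerate}
\item Forests are taut.
\item Contraction and its inverse preserve tautness and the tableau.
\item A trip of a taut graph visits no vertex twice.
\item A piece of a taut graph is taut.
\item In a fully contracted taut graph, the legs of each claw share a vertex.
\item Conversion preserves realizability in both directions.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The coloring along a trip extends to the whole forest. So $h_S$ extends to all faces, and no step raises it by more than the $|S|$-length of the step. The same argument shows that a trip through a single vertex is straight in any graph, since the strands have a proper $r$-coloring by K\H{o}nig's theorem.

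(2) Contraction preserves trips and their heights at the end gaps. It also preserves distances, since a step across a deleted edge can be replaced by a path of the same length around one of the two identified vertices.

(3) Suppose $z$ is visited twice. By \eqref{eq:straight}, each $h_S$ takes the same values around $z$ at both visits. Comparing the four sets $S$, we find that the trip enters $z$ by the same edge both times. Both banks then have length zero between the visits. So the trip runs around a cycle of bivalent vertices, which is impossible.

(4) Reducedness passes to pieces, and distances between old faces can only increase. A path can reach a new face, between two legs of a cut edge, only by circling the vertex that carries those legs. If the face lies on a bank, then $h_S$ is defined all around that vertex, unambiguously by (3). So \eqref{eq:straight} persists. The only new trips pass through a single vertex.

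(5) Suppose gap $\alpha$ is a fork between positive legs. The left bank of the $1$-trip from $\alpha$ begins and ends at gap $\alpha$, so it crosses no edges. Every black vertex of this trip is therefore bivalent. The negative case is dual.

(6) By (5), we may replace the $p$ legs of a claw by an edge of multiplicity $p$, leading to a new vertex with $r-p$ legs. The result is a piece of an uncontraction, so it is taut, and distances between the old gaps are unchanged. When $p=r$, we are deleting or inserting a star, which affects neither the other trips nor the other distances.
\end{proof}

\subsection{Leading terms}
Suppose all legs are positive. A \newword{proper coloring} assigns to each edge of multiplicity $m$ an $m$-subset of $\{1,\dots,r\}$, with disjoint subsets at each internal vertex. Up to sign, the value of the web invariant $[G]$ on the basis tensor indexed by a word $w'$ is the number of proper colorings whose legs read $w'$ \cite[Lemma~5.4]{FLL}.

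\begin{theorem}\label{thm:leading}
Let $G$ realize a standard tableau with lattice word $w$. Then $w$ is the lexicographically least word on which $[G]$ is nonzero.
\end{theorem}
\begin{proof}
A proper coloring with boundary word $w'$ defines $h_{\{1,\dots,\theta\}}$ on all faces. Comparing it with $\delta_\theta$ shows that $w'_1\dots w'_b$ has at most $d_\theta(0,b)$ letters that are at most $\theta$. So $w'$ does not precede $w$. It remains to construct a coloring with boundary word $w$.

Let $v$ be a gap. Suppose the step from $x$ to $x'$ crosses an edge $e$ of multiplicity $m$ with its white end on the right. Define $f^v_\theta(e)$ by
\[
\delta_\theta(x,v)-\delta_\theta(x',v)=r f^v_\theta(e)-m\theta .
\]
This is an integer between $0$ and $m$, and these integers sum to $\theta$ at each internal vertex. We claim that $f^v_\theta\le f^v_{\theta+1}$. Granting this, take $v=n$, and give an edge the color $r+1-\theta$ whenever $f^v_\theta$ exceeds $f^v_{\theta-1}$ on it, for $1\le\theta\le r$. This coloring is proper. Its boundary word is $w$, since $\lambda(j-1,n)-\lambda(j,n)=\eps_{r+1-w_j}$.

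To prove the claim, consider the $\theta$-trip that ends at leg $\beta$, and let $g_S(e)$ count the strands of $e$ with color in $S$. The two banks end on opposite sides of leg $\beta$, which has color $\theta$. So straightness gives $\delta_{|S|}(x,v)=h_S(v)-h_S(x)$ on both banks, where $v=\beta$ if $\theta\in S$ and $v=\beta-1$ otherwise. For this $v$, we get $f^v_{|S|}=g_S$ at the vertices of the trip.

In particular, $\delta_\theta(x,\beta)-\delta_\theta(x,\beta-1)$ takes its largest possible value on the left bank and its smallest on the right bank. A path to gap $\beta$ from a face left of the trip must meet the left bank, and similarly on the right. So this difference is constant on each side, and $f^{\beta-1}_\theta$ differs from $f^\beta_\theta$ only on the trip.

Fix a white vertex $z$, and move $v$ around the boundary. Every internal vertex lies on some $\theta$-trip, so it suffices to check the claim at $z$ just before each change. That is, we must show $f^{\beta-1}_{\theta-1}\le f^{\beta-1}_\theta\le f^{\beta-1}_{\theta+1}$ at $z$ when the trip above visits $z$. The first two functions are $g_{\{1,\dots,\theta-1\}}$ and $g_{\{0,\dots,\theta-1\}}$. Moreover, $f^\beta_{\theta+1}=g_{\{0,\dots,\theta\}}$. Up to a constant, replacing $\beta$ by $\beta-1$ preserves $\delta_{\theta+1}(\cdot,\beta)$ on the left bank and raises it by $0$ or $r$ on the right bank. So $f_{\theta+1}$ is unchanged on the edges left of the trip, does not drop on the entering edge, and drops by at most $1$ on the exiting edge. The exiting edge carries the color $\theta$, so the claim follows.
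\end{proof}

\section{Five-row tableaux}\label{sec:five}

\subsection{Toggling a graph}
In this subsection, $r$ is still arbitrary. A piece \newword{at gap $0$} is one cut off by a curve from gap $1$ to gap $-1$, on the side containing gap $0$ and legs $0$ and $1$.

\begin{proposition}\label{prop:local}
Let $G$ realize $T$, and let legs $0$ and $1$ have opposite signs and bend $k\le r-2$. Let a piece $G_0$ at gap $0$ realize $T_0$. Then the bend of $T_0$ at gap $0$ is at most $k$. If it equals $k$ and $\widetilde T_0$ is realizable, then $\widetilde T$ is realizable.
\end{proposition}
\begin{proof}
Assume leg $0$ is positive. By \eqref{eq:jump}, gap $0$ is a $\theta$-ascent exactly when
\[
\delta_\theta(0,b)=\theta+\min\bigl(\delta_\theta(-1,b),\delta_\theta(1,b)\bigr)\qquad\text{for all gaps }b\ne0.
\]
This property passes from $G_0$ to $G$, which proves the first assertion.

Let $\widetilde G_0$ be a fully contracted realization of $\widetilde T_0$. The legs from each cut edge still form a claw, so they share a vertex. We may therefore substitute $\widetilde G_0$ for $G_0$ to obtain a graph $\widetilde G$. Lemma~\ref{lem:toggle}(2) changes the arcs of $T$ and $T_0$ in the same way. Hence the trips of $\widetilde G$ give the arcs of $\widetilde T$, and none is closed. By Euler's formula and Lemma~\ref{lem:toggle}(4), the number of faces changes by the same amount as $\dim\pi_1$, so the underlying graph is reduced. We now check the hypotheses of Lemma~\ref{lem:criterion}.

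Distances between gaps other than $0$ are the same in $G_0$ and $\widetilde G_0$, hence in $G$ and $\widetilde G$. For distances from gap $0$, use Lemma~\ref{lem:toggle}(3). Its second and third formulas pass from the piece to the whole graph. Its first formula is the lower bound given by the triangle inequality. So $\delta\ge\delta^{\widetilde T}$ in $\widetilde G$.

The bank lengths of a trip that avoids legs $0$ and $1$ are unchanged. So is the length of the bank that starts at gap $\pm1$, for each $(k+1)$-trip from these legs. By reversal and mirroring, it remains to treat the $\theta$-trip from the positive leg for $\theta\ne k+1$. Its left bank now starts at gap $1$ instead of gap $0$. Its $i$-length therefore changes by $\delta_i(1,t_\theta-1)-\delta_i(0,t_\theta-1)=r[t_\theta>u_i]-i$, computed in $T_0$. For $|i-\theta|\le1$, Lemma~\ref{lem:toggle}(1) shows that $t_\theta>u_i$ exactly when $\theta\ge k+2$. So this quantity is the same in $T$, as required.
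\end{proof}

Gap $0$ has a \newword{rung} of multiplicity $k$ if its face is bounded by legs $0$ and $1$ and one edge of multiplicity $k$ between them.

\begin{lemma}\label{lem:rung}
Let $G$ realize $T$, and let legs $0$ and $1$ have opposite signs and bend $k\le r-3$. Suppose that $k=0$, or that gap $0$ has a rung of multiplicity $k$. Then $\widetilde T$ is realizable. If leg $-1$ shared a vertex with leg $0$, then gap $-1$ has a rung of multiplicity $k+1$ in the new graph, and likewise for gap $1$.
\end{lemma}
\begin{proof}
Let $G_0$ consist of the two ends of the rung, or of two short segments of the legs if $k=0$. Its bend is $k$, since exactly the $\theta$-trips with $\theta\le k$ use the rung. Delete the rung. Replace each of the two legs by an edge of multiplicity $k+1$, leading to a new vertex that carries a leg of the opposite sign. Join the two new vertices by an edge of multiplicity $r-2-k$.

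The result is a tree, so it is taut. Crossing a new edge of multiplicity $k+1$ costs as much as crossing an old leg and the old rung. Crossing a new leg and the new rung costs as much as passing the old vertex on its other side. Crossing both legs costs $r$, as before. So distances between gaps other than $0$ are unchanged, and the tree realizes $\widetilde T_0$. Apply Proposition~\ref{prop:local}.
\end{proof}

A gap of positive bend need not have a rung. For instance, the arcs of Example~\ref{ex:square} are the trips of a square of simple edges, each corner of which is joined by a triple edge to a vertex with two legs. Such gaps are the subject of Section~\ref{sec:triangles}.

\subsection{Reductions}
From now until Section~\ref{sec:six}, let $r=5$. By Lemma~\ref{lem:toggle}(4), toggles of bend $1$ or $2$ preserve $\dim\pi_1$, and toggles of bend $3$ lower it by $1$. Let $\mathsf H(N)$ be the statement that every tableau with a claw partition of size at most $N$ is realizable.

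\begin{lemma}\label{lem:reduce}
Let $(T,\cC)$ have size $N$, and assume $\mathsf H(N-2)$. Suppose a gap of bend $k\ge1$ separates claws of opposite signs with $p$ and $q$ legs. If $k\ge4-\max(p,q)$, or if $p=q=2$, then either these claws merge or $T$ is realizable.
\end{lemma}
\begin{proof}
By symmetry, let the gap be $0$, with $p$ positive legs before it and $q\ge p$ negative legs after it. Assume that the claws do not merge, so that Lemma~\ref{lem:pass}(2) applies.

Suppose first that $k\ge4-q$. Move leg $0$ past the negative claw. The bends must be $4-q,\dots,3$, so $\dim\pi_1$ drops by $1$. If $p>1$, then gap $-1$ now has bend at least $5-q$, and the remaining positive legs merge with the negative claw by Lemma~\ref{lem:pass}. In either case we reach size $N-2$, so the new tableau has a fully contracted realization. The reverse toggles have bends $0,\dots,q-1$. Lemma~\ref{lem:rung} performs them in turn, each supplying the rung for the next.

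Now let $p=q=2$ and $k=1$. If $\pi_4(-1)<\pi_4(2)$, convert both claws. They then have three legs each and meet at a $4$-ascent, so the previous case applies. Suppose instead that $\pi_4(2)<\pi_4(-1)$.

We first show that no arc joins the two claws. Use the notation $t,u,\rho,\sigma$ from Lemma~\ref{lem:toggle} and its proof. The claws give $t_4=n-1$, and $z=t_3-1$ is a $3$-balance point of row $0$. We have $\rho=4$ on $[t_3,n-2]$, so row $-1$ has no $4$-balance point there. Hence $\pi_4(2)<\pi_4(-1)\le t_3$. Since $k=1$, we also have $u_2<t_2\le t_3$. So $\sigma\le2$ at $z$, and $z$ is a $3$-balance point of row $1$. Therefore $\pi_3(1)$ and $\pi_3(2)$ are at most $z\le n-2$. As $\lambda(0,n-2)=c\one-\eps_4-\eps_5$, it follows that $\lambda(-2,2)=(1,1,0,-1,-1)$.

Now move leg $0$, and then leg $-1$, past the negative claw. The value of $\lambda(-2,2)$ forces both claws to survive. A second toggle of bend $3$ would detach the $4$-arc joining the two positive legs, so by Lemma~\ref{lem:pass} the four bends are $1,2,2,3$. The resulting tableau has size $N-2$, and is realizable. The reverse toggles have bends $0,1,1,2$, and Lemma~\ref{lem:rung} performs them. The first supplies the rungs for the second and third. After the second, we contract so that the two negative legs again share a vertex, and then the third supplies the rung for the fourth.
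\end{proof}

\subsection{Triangles}\label{sec:triangles}

\begin{lemma}\label{lem:triangle}
Let $G$ be taut, with leg $0$ negative, leg $1$ positive, and bend $5-l$ at gap $0$, where $l\in\{3,4\}$. There is a piece at gap $0$ with the same bend, in which the left bank of the $l$-trip from leg $1$ and the right bank of the $l$-trip from leg $0$ cross only legs.
\end{lemma}
\begin{proof}
Let $\gamma$ and $\gamma'$ be the $l$-trips from legs $1$ and $0$, viewed as simple paths in the underlying graph. Gap $0$ is an $l$-ascent, so $\gamma$ starts to the left of $\gamma'$ and ends to its right. Let $e$ be the first edge of $\gamma$ strictly to the right of $\gamma'$. Let $P$ be the maximal common subpath immediately preceding $e$, which may be a single vertex.

Before $P$, the path $\gamma$ stays weakly to the left of $\gamma'$. After a small perturbation, the part of $\gamma$ up to the start of $e$ meets $\gamma'$ in just one transverse crossing, on $P$. The two initial segments then bound a triangle with gap $0$. The rest of $\gamma'$ reaches the boundary without meeting the sides of this triangle, so it lies outside. Hence so does the start of $e$.

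Enlarge the triangle slightly so that it contains $P$ and the vertices on its sides. The boundary of this piece follows the two stated banks. Both trips leave the piece immediately after $P$, in crossed order. So its bend is at least $5-l$, and equality holds by Proposition~\ref{prop:local}.
\end{proof}

\begin{proposition}\label{prop:slide}
Let $(T,\cC)$ have size $N$, and assume $\mathsf H(N-2)$. Suppose legs $0$ and $1$ have opposite signs, are singletons of $\cC$, and meet with bend $1$ or $2$. If $T$ is realizable, then so is $\widetilde T$.
\end{proposition}
\begin{proof}
By duality, let leg $0$ be negative, and write the bend as $5-l$. Take a fully contracted realization, and the piece given by Lemma~\ref{lem:triangle}. Group the legs of the piece according to cut edges and claws of $\cC$. By \eqref{eq:size}, its size is at most $N$. By Proposition~\ref{prop:local}, we may replace $T$ by the tableau of this piece.

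Let $t_\theta$ and $u_\theta$ be the ends of the arcs from the positive leg $1$ and the negative leg $0$ of $T$. The dual of Lemma~\ref{lem:toggle}(1) reads
\begin{equation}\label{eq:apex}
u_l\le t_{l-1}<u_{l-1}\le t_l.
\end{equation}
The boundary path across legs $2,\dots,t_l-1$ is the left bank of an $l$-trip. By \eqref{eq:count},
\begin{equation}\label{eq:side}
\text{no $\theta$-arc with $|\theta-l|\le1$ lies inside $[2,t_l-1]$.}
\end{equation}
The $(l-1)$-trip from leg $1$ follows the same edges as the $l$-trip until it turns off to the left, necessarily onto a leg. So its left bank is also a boundary path, and
\begin{equation}\label{eq:side2}
\text{no $(l-2)$-arc lies inside $[2,t_{l-1}-1]$.}
\end{equation}
The mirrored statements hold on the other side.

We now work in $\widetilde T$, where leg $1$ is negative and its $(l-1)$-arc ends at $t_{l-1}$. Keep legs $0$ and $1$ as singletons, and divide legs $2,\dots,n-1$ into maximal claws. This partition has size at most $N$. There are at least two such claws, because $\lambda(-1,1)=\eps_1-\eps_5$.

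Suppose, for a contradiction, that $\widetilde T$ is not realizable. Then every application of Lemma~\ref{lem:reduce} yields a merge. A merge of leg $0$ or leg $1$ with its outer neighboring claw cannot give a claw with five legs, since gap $0$ has nonzero bend. So the two legs cannot both merge in this way, as that would lower the size by $2$.

\emph{Case $l=3$.} By \eqref{eq:apex} and \eqref{eq:side}, we have $\pi_2(1)=t_2<t_3\le\pi_2(2)$. If leg $2$ is negative, then gap $1$ is a fork. If leg $2$ is positive, then gap $1$ has bend at least $3$, and Lemma~\ref{lem:reduce} applies. Either way, leg $1$ merges with the next claw. By mirroring, leg $0$ merges with the previous claw, a contradiction.

\emph{Case $l=4$.} The left bank of a $4$-trip crosses edges only at white vertices, so legs $2,\dots,t_4-1$ are positive. Likewise, legs $u_4+1,\dots,n-1$ are negative. By \eqref{eq:apex}, there is a $j$ with $u_4=t_3=j$ and $u_3=t_4=j+1$. A $3$-arc inside an interval of positive legs spans at least four legs. So $j\ge4$, and likewise $j+1\le n-3$.

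By \eqref{eq:side}, we have $\pi_3(1)=j<\pi_3(2)$, so gap $1$ has bend at least $2$. If the claw of leg $2$ is not a singleton, then Lemma~\ref{lem:reduce} shows that leg $1$ merges with it. In that event an arc joins leg $1$ to this claw. All arcs from leg $1$ end at $j$ or later, so the claw is all of $[2,j]$. The mirrored statement holds for leg $n-1$. Since both merges cannot occur, we may assume that leg $n-1$ is a singleton claw.

Consider the two $1$-arcs that arrive at legs $n-2$ and $n-1$. Neither comes from an earlier leg of $[j+1,n-1]$, by the mirror of \eqref{eq:side}. Neither comes from leg $n-1$, since gap $n-2$ is not a fork. Neither comes from leg $0$, whose $1$-arc ends at $t_1\le j$, nor from leg $j$, whose $1$-arc ends at leg $1$. At most one comes from leg $1$. Hence
\[
\pi_1(x)\ge n-2\qquad\text{for some }x\in[2,j-1].
\]
This $x$ is the last leg of a maximal claw. So $[2,j]$ is not a single claw, and therefore leg $2$ is a singleton.

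By \eqref{eq:side2}, the claws in $[2,x]$ have at most two legs each. Take two consecutive ones, and convert the second, so that it has at least three legs. If the gap between them were now a $1$-ascent, Lemma~\ref{lem:reduce} would merge them, contrary to maximality. So $\pi_1$ decreases along the last legs of these claws, and $\pi_2(2)\ge\pi_1(2)\ge n-2$.

On the other hand, $\pi_2(1)=u_2\le n-2$, because the adjacent negative legs $n-1$ and $0$ of $T$ cannot be joined by a $2$-arc. So gap $1$ is a $2$-ascent and has bend at least $3$. Lemma~\ref{lem:reduce} now merges legs $1$ and $2$. But no arc joins them, since $j\ge4$. This is the desired contradiction.
\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm:five}
For $r=5$, every rectangular oscillating tableau is realized by a taut hourglass plabic graph.
\end{theorem}
\begin{proof}
Choose a claw partition $\cC$. The \newword{span} of a claw is the number of claws by which its outgoing $1$-arc advances. We use lexicographic induction on the size $N$, the number of claws, and the least span. The empty tableau is realized by the empty graph. By induction, $\mathsf H(N-1)$ holds, and we may assume that no two adjacent claws merge.

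Let $C$ be a claw of least span, and let $C'$ be the next claw. By Lemma~\ref{lem:operations}(6), we may convert so that $C$ has $p$ positive legs and $C'$ has $q$ negative legs. The $1$-arc from $C'$ ends later than the one from $C$, so the gap between them has bend $k\ge1$. Lemma~\ref{lem:reduce} finishes the proof unless $p+q\le3$.

In that case, one of the two claws is a single leg. Move it past the other, using Lemma~\ref{lem:pass}(2) or its mirror. Both claws survive and keep their outgoing $1$-arcs. If a toggle of bend $3$ occurs, then the size drops. Otherwise, the size and the number of claws are unchanged, and the span of $C$ drops by $1$. So the resulting tableau is realizable by induction.

Now undo the toggles. A reverse toggle of bend $0$ is handled by Lemma~\ref{lem:rung}. For one of bend $1$ or $2$, treat the $p+q$ legs as singletons. The size is then at most $N+1$, so Proposition~\ref{prop:slide} applies.
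\end{proof}

\section{Six or more rows}\label{sec:six}

\subsection{A hexagonal obstruction}
For $r\ge6$, consider the strictly increasing words
\begin{align*}
A&=1,\dots,r-3; & B&=1,\dots,r-4,\ r-2,\ r-1; & C&=r-3;\\
D&=1,\ 2,\ r-2,\ r-1,\ r; & E&=r; & F&=3,\dots,r.
\end{align*}
Their concatenation is the lattice word of a tableau $T_r\in\SYT(r\times3)$, and each of the six words is a claw.

\begin{example}
The lattice word of $T_6$ is $123\;1245\;3\;12456\;6\;3456$. Its rows are $(1,4,9)$, $(2,5,10)$, $(3,8,15)$, $(6,11,16)$, $(7,12,17)$, and $(13,14,18)$.
\end{example}

\begin{theorem}\label{thm:six}
Let $r\ge6$ and $c\ge3$. Let $T$ be obtained by appending $c-3$ copies of $1,2,\dots,r$ to the lattice word of $T_r$. No hourglass plabic graph with reduced underlying graph has the promotion permutations of $T$ as its trip permutations.
\end{theorem}
\begin{proof}
First let $c=3$. For a standard tableau, $\lambda(a,b)$ is the rectification shape of the entries $a+1,\dots,b$. By Greene's theorem \cite{Greene}, its rows measure weakly decreasing subsequences of $w_{a+1}\dots w_b$, and its columns measure strictly increasing ones. By \eqref{eq:jump}, $\pi_1(\alpha)$ is thus the first $b$ for which deleting $w_\alpha$ from $w_\alpha\dots w_b$ preserves the length of a longest weakly decreasing subsequence. This gives $1$-arcs $A\to C$, $C\to E$, and $B\to F$ between claws. Counting disjoint copies of $1,\dots,r$ in the same way gives $(r-1)$-arcs $A\to E$ and $B\to D$. So the permutation of the claws is $(A\,C\,E)(B\,F\,D)$.

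Hence $\prom_1(T)$ is the trip permutation of the following reduced plabic graph. Take a hexagon whose white vertices carry the legs of $A$, $C$, and $E$. Join its black vertices to three further white vertices, which carry the legs of $B$, $D$, and $F$. Reduced graphs with the same trip permutation are related by square moves, contractions, and their inverses \cite[Theorem~13.4]{Postnikov}. No square move is ever available here. So any graph $G$ as in the statement contracts to this one, with some multiplicities. The edges leading to $B$ and $F$ have multiplicity $2$. The two hexagon edges at $A$ have total multiplicity $3$, so one of them is simple.

Suppose the simple edge is on the side of $B$. The next hexagon edge then has multiplicity $r-3$. The $(r-3)$-trip from leg $1$ uses these two edges and ends at $C$. But the balance rule places $\pi_{r-3}(1)$ at the letter $r-2$ of $B$, a contradiction.

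The other case is the reflection of this one, provided that the cyclic interval $FA$ has the same shape as $AB$, whose columns have lengths $r-1$ and $r-4$. The word $BCDE$ has $r+5$ letters. It contains $1,\dots,r$, the disjoint increasing subsequences $BE$ and $D$, and a decreasing subsequence of length $3$. So its columns have lengths $r$, $4$, and $1$. The complementary shape, which is that of $FA$, is as required.

For $c>3$, each appended block contributes a separate star to the reduced plabic graph, and the argument is unchanged.
\end{proof}

\subsection{Summary of the preceding results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $r\le4$ and $c\le2$ are known \cite{HR,GPPSS:SL4,GPPSS:2col}. The case $r=5$ follows from Theorems~\ref{thm:five} and~\ref{thm:taut}. Theorem~\ref{thm:six} gives a counterexample for every other rectangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
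The graphs $G_T$ exist by Theorem~\ref{thm:five}. By Theorem~\ref{thm:leading}, their invariants have distinct leading words, so they are linearly independent. Their number is $|\SYT(5\times c)|$, which is the dimension of the invariant space. Finally, tautness does not depend on the base point. Read from gap $a$, the graph $G_T$ realizes the $a$th promotion of $T$, whose lattice word is therefore its leading word from that gap.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FWZ} S.~Fomin, L.~Williams, and A.~Zelevinsky, \emph{Introduction to cluster algebras, Chapter 7}, arXiv:2106.02160.

\bibitem{FKK} B.~Fontaine, J.~Kamnitzer, and G.~Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013), 1871--1912.

\bibitem{Fraser} C.~Fraser, \emph{Webs and canonical bases in degree two}, Comb. Theory \textbf{3} (2023).

\bibitem{FLL} C.~Fraser, T.~Lam, and I.~Le, \emph{From dimers to webs}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6087--6124.

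\bibitem{GPPSS:prom} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~P.~Swanson, \emph{Promotion permutations for tableaux}, Comb. Theory \textbf{4} (2024).

\bibitem{GPPSS:2col} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~P.~Swanson, \emph{Web bases in degree two from hourglass plabic graphs}, Int. Math. Res. Not. IMRN (2025).

\bibitem{GPPSS:SL4} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~P.~Swanson, \emph{Rotation-invariant web bases from hourglass plabic graphs}, Invent. Math. \textbf{243} (2026), 703--804.

\bibitem{Greene} C.~Greene, \emph{An extension of Schensted's theorem}, Adv. Math. \textbf{14} (1974), 254--265.

\bibitem{HR} S.~Hopkins and M.~Rubey, \emph{Promotion of Kreweras words}, Selecta Math. (N.S.) \textbf{28} (2022).

\bibitem{KK} M.~Khovanov and G.~Kuperberg, \emph{Web bases for $\mathfrak{sl}(3)$ are not dual canonical}, Pacific J. Math. \textbf{188} (1999), 129--153.

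\bibitem{Kuperberg} G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem{MS} G.~Muller and D.~E.~Speyer, \emph{Cluster algebras of Grassmannians are locally acyclic}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3267--3281.

\bibitem{PPS} R.~Patrias, O.~Pechenik, and J.~Striker, \emph{Promotion digraphs}, arXiv preprint, 2025.

\bibitem{PPR} T.~K.~Petersen, P.~Pylyavskyy, and B.~Rhoades, \emph{Promotion and cyclic sieving via webs}, J. Algebraic Combin. \textbf{30} (2009), 19--41.

\bibitem{Postnikov} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\end{thebibliography}
\end{document}
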